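# A short proof of the Bloom $L^p\to L^q$ commutator theorem for $q<p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hänninen, Lorist and Sinko proved that, for $1<q<p<\infty$, $\mu\in A_p$ and $\lambda\in A_q$, the commutator $[b,T]$ with a non-degenerate Calderón–Zygmund operator maps $L^p(\mu)$ to $L^q(\lambda)$ if and only if $M^\#_\nu b\in L^r(\nu)$. We give a short proof whose only substantial inputs are the weak type $(1,1)$ of $T$ and classical maximal inequalities. Sufficiency rests on an inequality on a single cube, valid for an arbitrary weight. Necessity follows from Vitali's lemma, Cauchy–Schwarz and random signs, with no dyadic or $A_\infty$ theory. The proof recovers the known constant in the upper bound and improves it when $q<2<p$.

## 1. Introduction

### The theorem

Cubes in $\mathbb R^d$ are half-open with sides parallel to the axes. We write $\ell(Q)$ for the side length, $tQ$ for the concentric dilate, $\mathcal D(Q)$ for the dyadic subcubes of $Q$, and $\langle h\rangle_Q=|Q|^{-1}\int_Qh$. The Hardy–Littlewood maximal function is $Mh=\sup_Q\langle|h|\rangle_Q1_Q$. For $1<s<\infty$, a weight $w$ belongs to $A_s$ if
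$$[w]_{A_s}=\sup_Q\,\langle w\rangle_Q\langle w^{1-s'}\rangle_Q^{s-1}<\infty .$$

Throughout, $T$ is a Dini Calderón–Zygmund operator. That is, $T$ is linear and bounded on some $L^{s}$ with $1<s<\infty$, and $Tf(x)=\int K(x,y)f(y)\,dy$ off the support of $f\in L^\infty_c$. The kernel satisfies $|K(x,y)|\le C_K|x-y|^{-d}$ and
$$|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le \frac{1}{|x-y|^{d}}\,\omega\Big(\frac{|x-x'|}{|x-y|}\Big)$$
for $|x-x'|\le\frac12|x-y|$, where $\omega$ is increasing and $\int_0^1\omega(t)\,dt/t<\infty$.

We call $T$ *non-degenerate* if there is $c_0>0$ such that, for all $y\in\mathbb R^d$ and $\rho>0$, some $x$ satisfies $|x-y|\ge\rho$ and $|K(x,y)|\ge c_0\rho^{-d}$. After rescaling $\rho$, this is the definition in [HLS].

Fix $1<q<p<\infty$, $\mu\in A_p$, $\lambda\in A_q$ and a complex-valued $b\in L^1_{\rm loc}$. Abbreviate $[\mu]=[\mu]_{A_p}$ and $[\lambda]=[\lambda]_{A_q}$, and put
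$$\frac1r=\frac1q-\frac1p,\qquad \nu^{1/p+1/q'}=\mu^{1/p}\lambda^{-1/q},$$
$$\Omega(Q)=\int_Q|b-\langle b\rangle_Q|,\qquad M^\#_\nu b=\sup_Q\frac{\Omega(Q)}{\nu(Q)}1_Q .$$
With $[b,T]f=bTf-T(bf)$, let
$$N=\|[b,T]\|_{L^p(\mu)\to L^q(\lambda)},\qquad B=\|M^\#_\nu b\|_{L^r(\nu)} .$$
The operator norm is taken over $f\in L^\infty_c$. Neither $N$ nor $B$ is assumed finite. Constants implied by $\lesssim$ depend only on $d$, $T$ and the exponents.

**Theorem.** *We have*
$$N\lesssim\Big([\mu][\lambda]+[\mu]^{\frac1{p-1}}[\lambda]^{\frac1{q-1}}\Big)B. \tag{U}$$
*If $T$ is non-degenerate, then also*
$$B\lesssim[\mu][\lambda]^{\frac1{q-1}}\Big([\mu]^{\frac1p}[\lambda]^{\frac1q}\Big)^{\frac1{r-1}}N. \tag{L}$$

### Previous results

For $p=q$, the characterization goes back to Coifman, Rochberg and Weiss [CRW] and, with two weights, to Bloom [Bl]. The quantitative two-weight upper bound is due to Lerner, Ombrosi and Rivera-Ríos [LOR]. Hytönen [Hy] settled the unweighted case $q<p$.

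The weighted case $q<p$ is the main result, Theorem A, of Hänninen, Lorist and Sinko [HLS]. It states that $B\le C_{\mu,\lambda}N$ and
$$N\lesssim[\mu]^{\max(1,\frac1{p-1})}[\lambda]^{\max(1,\frac1{q-1})}B. \tag{1}$$
Since $[\mu],[\lambda]\ge1$, our theorem contains Theorem A in full. We do not treat the companion results of [HLS], such as those on paraproducts.

Later work has revisited parts of the argument. Lerner, Lorist and Ombrosi [LLO] extended the upper bound to other operators and to iterated commutators. Laukkarinen and Lorist [LaL] derived sparse bounds for $[b,T]$ from those for $T$ when $b$ is locally bounded. Complex median methods [WZ, HW, LL] give alternative lower estimates on a single cube. The recent paper [HO] quotes the characterization from [HLS], and I know of no other proof of the whole theorem.

### What is new

**Upper bound.** The proof in [HLS] dominates the commutator by sparse operators in $3^d$ dyadic lattices. It enlarges each sparse family by stopping cubes of $b$, using [LOR, Lemma 5.1], and then estimates compositions of two sparse operators.

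We use instead the inequality
$$\int_Q|b-\langle b\rangle_Q||h|\lesssim\int_Q\eta\,Mh,\qquad \eta=\nu M^\#_\nu b .$$
It holds on every cube and refers to no sparse family. This removes the enlargement, the shifted lattices and the composition of sparse operators. It also gives a better constant: for $q<2<p$, the ratio of the constant in (U) to that in (1) tends to $0$ as $[\mu],[\lambda]\to\infty$.

**Lower bound.** The proof in [HLS] uses the one-third trick, a discretization by principal cubes, and approximate weak factorization. It then shows that $\mu$ and $\lambda^{1-q'}$ lie in $A_\infty(\nu)$, transfers Carleson conditions between these measures, and applies a Carleson embedding to non-dyadic sparse families.

None of these steps is needed here. We select cubes by Vitali's lemma, and choose the coefficients of the test functions so that the weights are handled by Cauchy–Schwarz and the maximal theorem.

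**What is not new.** Lemmas 2 and 3 are known, and we include their proofs so that no part of the work is left to a citation. The random signs in Section 3 come from [Hy, HLS]. Further credit is given where it applies.

### What is quoted

Besides Lebesgue's differentiation theorem and Vitali's finite covering lemma, we use three classical facts.

* **(F1)** $M$ and $T$ are of weak type $(1,1)$ [St, Chapter I]. In particular, $[b,T]f$ is defined for $f\in L_c^\infty$. By truncation, the kernel representation holds a.e. off the support of any compactly supported $L^1$ function.
* **(F2)** For $1<s<\infty$ and $w\in A_s$, $\|Mh\|_{L^s(w)}\lesssim[w]_{A_s}^{1/(s-1)}\|h\|_{L^s(w)}$ [Bu].
* **(F3)** For any weight $w$, let $M_wh(x)=\sup_R w(R)^{-1}\int_R|h|w$, over cubes $R$ centred at $x$. Then $M_w$ is bounded on $L^s(w)$ for $1<s<\infty$, uniformly in $w$. This is Besicovitch's maximal theorem.

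Put $\mu'=\mu^{1-p'}$ and $\lambda'=\lambda^{1-q'}$. Under the pairing $\int fg$, the duals of $L^p(\mu)$ and $L^q(\lambda)$ are $L^{p'}(\mu')$ and $L^{q'}(\lambda')$. Since $[w^{1-s'}]_{A_{s'}}=[w]_{A_s}^{1/(s-1)}$, (F2) gives
$$\|M\|_{L^{p'}(\mu')\to L^{p'}(\mu')}\lesssim[\mu],\qquad \|M\|_{L^{q'}(\lambda')\to L^{q'}(\lambda')}\lesssim[\lambda]. \tag{2}$$
Note also that $1/p+1/q'=1/r'$. Thus $\nu=\mu^{r'/p}(\lambda')^{r'/q'}$ is a geometric mean of $\mu$ and $\lambda'$, and is locally integrable.

## 2. The upper bound

The first lemma is the only place where the oscillation of $b$ is used. It is a local relative of weighted $H^1$–BMO duality [GC] and of Lerner's inequality for the local sharp maximal function [Le1]. The point is that it requires no Muckenhoupt or doubling condition on $\eta$.

**Lemma 1.** *Let $\eta\ge0$ satisfy $\Omega(R)\le\int_R\eta$ for all cubes $R$. Then, for every cube $Q$ and every bounded $h$,*
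$$\int_Q|b-\langle b\rangle_Q||h|\le2^{d+3}\int_Q\eta\,Mh .$$

*Proof.* We may assume that $h\ge0$ and $\langle h\rangle_Q=2$. For $k\ge0$, let $\mathcal R_k$ consist of the maximal $R\in\mathcal D(Q)$ with $\langle h\rangle_R>2^k$. Let $b_k$ equal $\langle b\rangle_R$ on each $R\in\mathcal R_k$, and $b$ on the rest of $Q$. Then $b_0=\langle b\rangle_Q$, $b_k=b$ for large $k$, and
$$\int_Q|b-b_k|=\sum_{R\in\mathcal R_k}\Omega(R)\le\int_{Q\cap\{Mh>2^k\}}\eta .$$

On each $R\in\mathcal R_{k+1}$, the function $b_{k+1}-b_k$ is constant. Moreover $R\ne Q$, so $\langle h\rangle_R\le2^{d+k+1}$ by maximality. On the rest of $Q$ we have $h\le2^{k+1}$ a.e. Hence
$$\int_Q|b_{k+1}-b_k|\,h\le2^{d+k+1}\int_Q|b_{k+1}-b_k|\le2^{d+k+2}\int_{Q\cap\{Mh>2^k\}}\eta .$$
Sum over $k$ and use $\sum_k2^k1_{\{Mh>2^k\}}\le2Mh$. ∎

Call a family $\mathcal S$ of cubes *sparse* if there are pairwise disjoint sets $E_Q\subset Q$, $Q\in\mathcal S$, with $|E_Q|\ge|Q|/2$. The next lemma is the local part of [LOR, Theorem 1.1]. We prove it by the method of Lerner and Ombrosi [LO].

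**Lemma 2.** *Let $f\in L_c^\infty$ be supported in a cube $Q_0$. There is a sparse family $\mathcal S\subset\mathcal D(Q_0)$ such that, a.e. on $Q_0$,*
$$|[b,T]f|\lesssim\sum_{Q\in\mathcal S}\Big(|b-\langle b\rangle_{3Q}|\,\langle|f|\rangle_{3Q}+\big\langle|b-\langle b\rangle_{3Q}||f|\big\rangle_{3Q}\Big)1_Q .$$

*Proof.* Fix a cube $Q$. Put $h_1=f1_{3Q}$, $h_2=(b-\langle b\rangle_{3Q})h_1$ and $t_i=\langle|h_i|\rangle_{3Q}$. By (F1), for a large constant $C_0=C_0(d,T)$ the set
$$H=\bigcup_{i=1,2}\{x\in Q:|Th_i(x)|+Mh_i(x)>C_0t_i\}$$
has measure at most $2^{-d-2}|Q|$. Let $\mathcal P$ consist of the maximal $P\in\mathcal D(Q)$ with $|P\cap H|>2^{-d-1}|P|$. These cubes cover almost all of $H$, have total measure at most $|Q|/2$, and satisfy $|P\cap H|\le|P|/2$. In particular, $|Th_i|\lesssim t_i$ a.e. on $E_Q:=Q\setminus\bigcup\mathcal P$.

We claim that $|T(h_i1_{3Q\setminus3P})|\lesssim t_i$ a.e. on each $P\in\mathcal P$. Since $P\not\subset H$, we have $\langle|h_i|\rangle_{3P}\le C_0t_i$. By (F1), $|T(h_i1_{3P})|\lesssim t_i$ outside a set of measure $|P|/4$. By subtraction, the claimed bound therefore holds on a subset of $P\setminus H$ of positive measure. Choose $z$ in this subset at which the kernel representation holds. For every $x\in P$,
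$$\int_{(3P)^c}|K(x,y)-K(z,y)||h_i(y)|\,dy\lesssim\Big(1+\sum_{j\ge1}\omega(2^{-j})\Big)Mh_i(z)\lesssim t_i .$$
Here we used the size estimate where $|y-z|<2\sqrt d\,\ell(P)$, and the smoothness estimate on the dyadic annuli beyond. This proves the claim.

For measurable $V\subset3Q$,
$$[b,T](f1_V)=(b-\langle b\rangle_{3Q})T(h_11_V)-T(h_21_V).$$
Use this with $V=3Q$ on $E_Q$, and with $V=3Q\setminus3P$ on $P$. We obtain, a.e.,
$$1_Q|[b,T](f1_{3Q})|\le C\big(|b-\langle b\rangle_{3Q}|t_1+t_2\big)1_Q+\sum_{P\in\mathcal P}1_P|[b,T](f1_{3P})| .$$
Iterate, starting from $Q_0$. The cubes that occur form a sparse family, with the sets $E_Q$ above. After $n$ steps the remainder vanishes outside a set of measure at most $2^{-n}|Q_0|$, and the lemma follows. ∎

For a sparse family $\mathcal S$, put
$$\Lambda(u,v)=\sum_{Q\in\mathcal S}\langle|u|\rangle_{3Q}\langle|v|\rangle_{3Q}|Q| .$$
The following estimate and its proof are standard [CMP, Mo, Le2].

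**Lemma 3.** *If $1<s<\infty$, $w\in A_s$ and $\sigma=w^{1-s'}$, then*
$$\Lambda(u,v)\lesssim[w]_{A_s}^{\max(1,\frac1{s-1})}\|u\|_{L^s(w)}\|v\|_{L^{s'}(\sigma)} .$$

*Proof.* Interchanging $(u,w,s)$ and $(v,\sigma,s')$ if necessary, assume that $s\ge2$. Put
$$u_Q=\frac1{\sigma(5Q)}\int_{3Q}|u|,\qquad v_Q=\frac1{w(5Q)}\int_{3Q}|v|.$$
For $x\in Q$, the cube with centre $x$ and side $4\ell(Q)$ lies between $3Q$ and $5Q$. Thus $u_Q\le M_\sigma(u/\sigma)$ and $v_Q\le M_w(v/w)$ on $E_Q$, and (F3) gives
$$\sum_Q u_Q^s\,\sigma(E_Q)\lesssim\|u\|_{L^s(w)}^s,\qquad\sum_Q v_Q^{s'}w(E_Q)\lesssim\|v\|^{s'}_{L^{s'}(\sigma)} .$$
By Hölder's inequality, $|Q|\le2|E_Q|\le2w(E_Q)^{1/s}\sigma(E_Q)^{1/s'}$. Also $\sigma(5Q)^{2-s}\le\sigma(E_Q)^{2-s}$, since $s\ge2$. Therefore
$$\frac{w(5Q)\sigma(5Q)}{|Q|}\lesssim[w]_{A_s}|Q|^{s-1}\sigma(5Q)^{2-s}\lesssim[w]_{A_s}\,\sigma(E_Q)^{1/s}w(E_Q)^{1/s'} .$$
Multiply by $u_Qv_Q$, sum over $Q$, and apply Hölder's inequality. ∎

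**Proof of (U).** Assume that $B<\infty$, and put $\eta=\nu M^\#_\nu b$. Since $M^\#_\nu b\ge\Omega(R)/\nu(R)$ on $R$, the function $\eta$ satisfies the hypothesis of Lemma 1. Since $\nu=\nu^{1/r}\mu^{1/p}\lambda^{-1/q}$, Hölder's inequality gives
$$\|\eta u\|_{L^q(\lambda)}\le B\|u\|_{L^p(\mu)},\qquad\|\eta v\|_{L^{p'}(\mu')}\le B\|v\|_{L^{q'}(\lambda')} . \tag{3}$$

Let $f,g\in L_c^\infty$ satisfy $\|f\|_{L^p(\mu)}=\|g\|_{L^{q'}(\lambda')}=1$, and let $Q_0$ contain both supports. Integrate Lemma 2 against $|g|$, and apply Lemma 1 on each cube $3Q$. This gives
$$\int|[b,T]f|\,|g|\lesssim\Lambda(f,\eta Mg)+\Lambda(\eta Mf,g). \tag{4}$$
Apply Lemma 3 to the first term with $(s,w)=(p,\mu)$, and to the second with $(s,w)=(q,\lambda)$. By (3), (2) and (F2), taking the supremum over $f$ and $g$ yields
$$N\lesssim\Big([\mu]^{\max(1,\frac1{p-1})}[\lambda]+[\mu]^{\frac1{p-1}}[\lambda]^{\max(1,\frac1{q-1})}\Big)B .$$
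If $q\le2\le p$, this is (U). If $2<q<p$, both terms in the bracket are at most $[\mu][\lambda]$. If $q<p<2$, both are at most $[\mu]^{1/(p-1)}[\lambda]^{1/(q-1)}$. ∎

## 3. The lower bound

Now let $T$ be non-degenerate. Hytönen [Hy] proved an estimate of the following kind by approximate weak factorization. We use his companion cube, but then replace the kernel by a constant and absorb the error. That idea also underlies the method of J. Li and K. Li [LL]. In the form below it needs no median.

**Lemma 4.** *There is $\tau=\tau(d,T)\ge1$ such that, for every cube $Q$, there are functions $f_Q,g_Q$ with $|f_Q|,|g_Q|\le1_{\tau Q}$ and*
$$\Omega(Q)\lesssim\int g_Q\,[b,T]f_Q ,$$
*the integral being real and non-negative.*

*Proof.* Let $y_0$ be the centre of $Q$ and put $\rho=L\ell(Q)$, where $L\ge2\sqrt d$. Choose $x_0$ with $|x_0-y_0|\ge\rho$ such that $\kappa=K(x_0,y_0)$ satisfies $|\kappa|\ge c_0\rho^{-d}$. The translate $Q'$ of $Q$ centred at $x_0$ has positive distance from $Q$. Changing one variable at a time, we get
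$$|K(x,y)-\kappa|\le(2^d+1)\rho^{-d}\omega(\sqrt d/L)\le|\kappa|/6\qquad(x\in Q',\ y\in Q),$$
once $L=L(d,T)$ is fixed large enough. The size estimate gives $|x_0-y_0|\le(C_K/c_0)^{1/d}\rho$, so $Q\cup Q'\subset\tau Q$ for some $\tau=\tau(d,T)$.

Put
$$X=\int_{Q'}|b-\langle b\rangle_Q|,\qquad Y=\int_Q|\langle b\rangle_{Q'}-b|,\qquad Z=\max(X,Y).$$
By the triangle inequality, $\Omega(Q)\le2Y$ and
$$\frac1{|Q|}\int_{Q'}\int_Q|b(x)-b(y)|\,dy\,dx\le X+\Omega(Q)\le3Z .$$
Both $X$ and $Y$ can be written as
$$\frac1{|Q|}\iint(b(x)-b(y))f(y)g(x)\,dy\,dx\quad\text{with } |f|\le1_Q,\ |g|\le1_{Q'} .$$
For $X$, take $f=1_Q$ and let $g$ be the conjugate phase of $b-\langle b\rangle_Q$ on $Q'$. For $Y$, take $g=1_{Q'}$ and let $f$ be the conjugate phase of $\langle b\rangle_{Q'}-b$ on $Q$.

Take the pair that represents $Z$, and write $K=\kappa+(K-\kappa)$ in the kernel representation. Then
$$\Big|\int g\,[b,T]f\Big|\ge|\kappa||Q|\Big(Z-\frac{3Z}6\Big)\ge\frac{c_0}{4L^d}\,\Omega(Q).$$
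Finally, multiply $g$ by a constant of modulus one to make the integral non-negative. ∎

**Proof of (L).** Assume that $N<\infty$.

We first record that $\nu$ is doubling. With $s=\max(p,q')$, Hölder's inequality gives
$$[\nu]_{A_s}\le[\mu]_{A_s}^{r'/p}[\lambda']_{A_s}^{r'/q'}\le[\mu]^{r'/p}[\lambda]^{r'/q}=:\Delta.$$
It also gives $|Q|^s\le\nu(Q)\big(\int_{3Q}\nu^{1-s'}\big)^{s-1}$. Hence $\nu(3Q)\lesssim\Delta\,\nu(Q)$.

*Step 1: the cubes.* Put $a_Q=\Omega(Q)/\nu(Q)$. This depends continuously on $Q$, so the supremum defining $M^\#_\nu b$ may be restricted to cubes with rational vertices. By monotone convergence, it suffices to bound the $L^r(\nu)$ norm of
$$m=\max_{Q\in\mathcal F}a_Q1_Q,$$
where $\mathcal F$ is any finite non-empty family of cubes with $a_Q>0$.

For each $k\in\mathbb Z$, apply Vitali's lemma to $\{Q\in\mathcal F:2^k<a_Q\le2^{k+1}\}$. It gives a disjoint subfamily $\mathcal G_k$ whose triples cover all these cubes. Put
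$$\mathcal G=\bigcup_k\mathcal G_k,\qquad J=\sum_{Q\in\mathcal G}a_Q^r\,\nu(Q)\in(0,\infty).$$
All sums below are over $\mathcal G$. By the covering property,
$$\int m^r\nu\le2^r\sum a_Q^r\,\nu(3Q)\lesssim\Delta J. \tag{5}$$

Each point lies in at most one cube of each $\mathcal G_k$. By comparison with a geometric series, $\sum a_Q^{r/t}1_Q$ is therefore pointwise comparable to its largest term, for $t\in\{p,q'\}$. Hence
$$\Big\|\sum a_Q^{r/t}1_Q\Big\|_{L^t(\nu)}\lesssim J^{1/t},\qquad t\in\{p,q'\}. \tag{6}$$

*Step 2: the coefficients.* The functions
$$\phi=\nu^{1/p}(\mu')^{1/p'},\qquad\psi=\nu^{1/q'}\lambda^{1/q}$$
are locally integrable by Hölder's inequality. The definition of $\nu$ says exactly that $\phi\psi=1$. So $\langle\phi\rangle_Q\langle\psi\rangle_Q\ge1$ by Cauchy–Schwarz. Put
$$\alpha_Q=a_Q^{r/p}\langle\phi\rangle_Q,\qquad\beta_Q=a_Q^{r/q'}\langle\psi\rangle_Q .$$
Since $r/p+r/q'=r-1$, we have $\alpha_Q\beta_Q\ge a_Q^{r-1}$.

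Let $F=\sum\alpha_Q1_{\tau Q}$ and $G=\sum\beta_Q1_{\tau Q}$. For $v\ge0$, Hölder's inequality and (6) give
$$\int Fv=\tau^d\sum a_Q^{r/p}\langle v\rangle_{\tau Q}\int_Q\phi\le\tau^d\int\Big(\sum a_Q^{r/p}1_Q\Big)\phi\,Mv\lesssim J^{1/p}\|Mv\|_{L^{p'}(\mu')} .$$
In the same way, $\int Gv\lesssim J^{1/q'}\|Mv\|_{L^q(\lambda)}$. By (2), (F2) and duality,
$$\|F\|_{L^p(\mu)}\lesssim[\mu]\,J^{1/p},\qquad\|G\|_{L^{q'}(\lambda')}\lesssim[\lambda]^{\frac1{q-1}}J^{1/q'} . \tag{7}$$

*Step 3: testing.* Let $(\varepsilon_Q)_{Q\in\mathcal G}$ be independent uniform random signs. By Lemma 4 and (7),
$$\begin{aligned}
J=\sum a_Q^{r-1}\Omega(Q)&\lesssim\sum\alpha_Q\beta_Q\int g_Q\,[b,T]f_Q\\
&=\mathbb E\int\Big(\sum\varepsilon_Q\beta_Qg_Q\Big)\,[b,T]\Big(\sum\varepsilon_Q\alpha_Qf_Q\Big)\\
&\le N\,\|F\|_{L^p(\mu)}\|G\|_{L^{q'}(\lambda')}\\
&\lesssim[\mu][\lambda]^{\frac1{q-1}}N\,J^{1/r'} .
\end{aligned}$$
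Dividing by $J^{1/r'}$ and using (5), we get
$$\|m\|_{L^r(\nu)}\lesssim\Delta^{1/r}[\mu][\lambda]^{\frac1{q-1}}N .$$
Since $r'/r=1/(r-1)$, this proves (L). ∎

## 4. A remark on Lemmas 2 and 3

With $h_2$ deleted, Lemmas 2 and 3 form the standard short proof of the sharp $A_p$ bound for $T$. Some argument of that strength is unavoidable, because already on the line (1) implies that bound.

Indeed, take $d=1$, $\lambda=1$ and $b\in L_c^\infty$. On the line, the uncentred maximal operator with respect to $\nu$ is bounded on $L^r(\nu)$ uniformly in $\nu$. Since $\Omega(Q)\le2\int_Q|b|$, it follows that $B\lesssim\|b\mu^{-1/p}\|_{L^r}$. Writing $bTf=[b,T]f+T(bf)$, and using (1) and the boundedness of $T$ on $L^q$, we obtain
$$\|bTf\|_{L^q}\lesssim[\mu]^{\max(1,\frac1{p-1})}\|b\mu^{-1/p}\|_{L^r}\|f\|_{L^p(\mu)} .$$
Taking the supremum over $b$ gives $\|Tf\|_{L^p(\mu)}\lesssim[\mu]^{\max(1,\frac1{p-1})}\|f\|_{L^p(\mu)}$. Beyond that standard argument, our upper bound needs only Lemma 1, Hölder's inequality and the maximal theorem.
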